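# A trace class Livšic–Moeller theorem for complete Pick spaces, and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre and Timko proved that the Taylor spectrum of a scalar quotient module of a regular unitarily invariant complete Pick space equals the support of its annihilator. We prove this for every pure $K$-contraction whose defect operator is Hilbert–Schmidt, with no corona hypothesis. In the Drury–Arveson space we show that the condition on the defect is optimal. We also determine all possible boundary parts of the spectrum and the support when the annihilator has a discrete zero set. Finally, we construct a non-surjective inner row multiplier of $H^2_d$, $d\ge2$, that is bounded below on the ball. This answers a question of Gleason, Richter and Sundberg in the negative.

## 1. Introduction

### Setting

We follow [CT]. Let $\mathbb B$ be the open unit ball of $\mathbb C^d$ and $\mathbb S$ its boundary. Let $\mathcal H$ be the Hilbert space on $\mathbb B$ with kernel
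$$K(z,w)=\sum_{n\ge0}a_n\langle z,w\rangle^n=\Big(1-\sum_{n\ge1}b_n\langle z,w\rangle^n\Big)^{-1},$$
where $b_n\ge0$, $a_n>0$ and $a_n/a_{n+1}\to1$. Note that $b_1=a_1>0$. The space is *maximal* if $\sum b_n=1$. The case $b_1=1$ is the Drury–Arveson space $H^2_d$.

Let $\mathcal M$ be the multiplier algebra. We identify multipliers with their multiplication operators, so $z_i^*$ denotes an adjoint. The *support* of an ideal $\mathfrak a\subset\mathcal M$ is
$$\operatorname{supp}\mathfrak a=\Big\{\lambda\in\mathbb C^d: 1\notin\mathfrak a+\sum_i(z_i-\lambda_i)\mathcal M\Big\}.$$
For weak-$*$ closed $\mathfrak a$, the set $\operatorname{Loc}\mathfrak a$ consists of those $\lambda$ such that, for every $r>0$, there are weak-$*$ closed ideals $\mathfrak b,\mathfrak c$ with
$$\mathfrak c\not\subset\mathfrak a,\qquad \mathfrak b\mathfrak c\subset\mathfrak a,\qquad \operatorname{supp}\mathfrak a\cap\operatorname{supp}\mathfrak b\subset B(\lambda,r).$$

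For multi-indices $\alpha\ne0$ put $s_\alpha(z)=(b_{|\alpha|}|\alpha|!/\alpha!)^{1/2}z^\alpha$. A commuting $d$-tuple $T$ is a *$K$-contraction* if
$$\Delta_T^2:=I-\sum_{\alpha\neq0} s_\alpha(T)s_\alpha(T)^*\ge0 .$$
It is *absolutely continuous* if it has a weak-$*$ continuous $\mathcal M$-functional calculus, whose kernel is denoted $\operatorname{Ann}T$. It is *pure* if it is unitarily equivalent to the compression of $(z_1,\dots,z_d)$ to a co-invariant subspace of some $\mathcal H\otimes\mathcal E$. Pure tuples are absolutely continuous.

We write $\sigma(T)$ for the Taylor spectrum and $\sigma_{w*}(T)$ for the spectrum in the weak-$*$ closed unital algebra generated by $T$. The right spectrum $\sigma_r(T)$ is the set of $\lambda$ for which the row $T-\lambda$ is not onto. The left spectrum $\sigma_l(T)$ is the set for which the column $T-\lambda$ is not bounded below. For absolutely continuous $T$, standard facts and [CT, Lemma 3.7] give
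$$\sigma_l(T)\cup\sigma_r(T)\subset\sigma(T)\subset\sigma_{w*}(T)\subset\operatorname{supp}\operatorname{Ann}T. \tag{1}$$

### Previous results

For a single absolutely continuous contraction with nonzero annihilator, the spectrum equals the support [SF]. In several variables the best results known to me are these.

* Clouâtre and Timko [CT, Theorem 1.1] proved $\sigma(T)=\sigma_{w*}(T)=\operatorname{supp}\operatorname{Ann}T$ for the scalar models, that is, for pure $T$ with $\operatorname{rank}\Delta_T=1$.
* Didas, Eschmeier, Hartz and Scherer [DEHS] treated pure $T$ with $\operatorname{rank}\Delta_T<\infty$ for $H^2_d$, using the corona theorem. They showed that $\sigma_r(T)=\sigma(T)$ is the approximate zero set of the annihilator, and also described it through the characteristic function.
* Jindal and Kumar [JK] extended the characteristic function description to kernels $K$ with the corona property, again for finite rank.
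* For general absolutely continuous $T$, [CT, Theorems 1.2 and 1.3] give $\operatorname{Loc}\operatorname{Ann}T\subset\sigma_{w*}(T)$. For maximal $\mathcal H$, both sets equal the support if the support is totally disconnected, and they do so inside $\mathbb B$ if the zero set is discrete.

### New results

The main theorem allows infinite rank and holds for every kernel $K$ as above.

**Theorem A.** *If $T$ is a pure $K$-contraction with $\operatorname{tr}\Delta_T^2<\infty$, then*
$$\sigma_r(T)=\sigma(T)=\sigma_{w*}(T)=\operatorname{supp}\operatorname{Ann}T .$$

In particular, either $\sigma(T)=\overline{\mathbb B}$ or $T$ is annihilated by a nonzero multiplier. This is a several-variable form of the theorem that pure weak contractions are of class $C_0$ (see [SF, Chapter VIII] and [TU]). Purity is needed: an absolutely continuous unitary whose spectrum is a proper arc has zero defect and zero annihilator.

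Without a condition on the defect, we have the following elementary improvement of [CT, Theorems 1.2 and 1.3].

**Theorem B.** *Let $T$ be an absolutely continuous $K$-contraction and $\mathfrak a=\operatorname{Ann}T$. Then $\operatorname{Loc}\mathfrak a\subset\sigma_l(T)$. Every connected component of $\operatorname{supp}\mathfrak a$ meets $\sigma_l(T)$, and every one-point component lies in $\operatorname{Loc}\mathfrak a$.*

Thus $\operatorname{Loc}\mathfrak a$ lies in the Taylor spectrum, as asked after [CT, Theorem 4.2]. Also, [CT, Theorem 1.3] holds for the Taylor spectrum and without maximality. The next result shows that Theorems A and B are both sharp.

**Theorem C.** *Let $\mathcal H=H^2_d$ with $d\ge2$, and let $F\subset E\subset\mathbb S$ be nonempty compact sets. The following are equivalent.*

*(a) $F$ meets every connected component of $E$.*

*(b) There is an absolutely continuous commuting row contraction $T$ such that $\operatorname{Ann}T$ has a discrete zero set in $\mathbb B$, and*
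$$\sigma(T)\cap\mathbb S=F,\qquad \operatorname{supp}\operatorname{Ann}T\cap\mathbb S=E.$$

*Moreover, let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\varphi(t)=o(t)$ as $t\to0$. Then $T$ in (b) can be chosen pure and normal, with $\operatorname{tr}\varphi(\Delta_T^2)<\infty$.*

For example, $\Delta_T^2$ can lie in every Schatten class $S_p$, $p>1$, while $\sigma(T)$ is a sequence together with its limit and the support contains all of $\mathbb S$. The introduction of [CT] asks whether total disconnectedness can be weakened. By Theorem C, when the zero set is discrete, no weaker condition on the set $E$ forces $F=E$.

The classical Livšic–Moeller theorem identifies the spectrum of a model operator with the set where its inner function $\theta$ has $\liminf|\theta|=0$. The same formula was conjectured for inner row multipliers of $H^2_d$. In [DEHS, §1] this is called the question of Gleason, Richter and Sundberg. It is left open there, as is the corona theorem for row multipliers. The issue is also raised at the end of [CT, §3]. Both statements are false.

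**Theorem D.** *For $d\ge2$ there is a proper closed invariant subspace $N\subset H^2_d$ whose inner multiplier $\Theta$ satisfies $\inf_{z\in\mathbb B}\|\Theta(z)\|>0$. The quotient tuple on $H^2_d/N$ has nonempty Taylor spectrum contained in $\mathbb S$, and no column multiplier $\Xi$ solves $\Theta\Xi=1$.*

## 2. Quoted results

We use the following facts.

1. **Beurling theorem** [MT]. For every closed $\mathcal M$-invariant subspace $N\subset\mathcal H\otimes\mathcal E$ there is a multiplier $\Theta:\mathcal H\otimes\mathcal F\to\mathcal H\otimes\mathcal E$ with $\Theta\Theta^*=P_N$. It is called an inner multiplier for $N$.
2. **Toeplitz corona theorem** [BTV], [AM, Theorem 8.57]. An operator-valued multiplier $A$ with $AA^*\ge C^{-2}I$ has a right inverse which is a multiplier of norm at most $C$.
3. **Column–row property** [H2]. The multiplier norm of a row $(v_1,v_2,\dots)$ is at most that of the corresponding column.
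4. **Corona theorem** [CSW]. Finitely many multipliers $f_j$ of $H^2_d$ with $\inf_{\mathbb B}\sum|f_j|>0$ generate the unit ideal. We use this only for Theorem C.
5. [CT, Theorem 3.4]. We have $\operatorname{supp}\mathfrak a\subset\overline{\mathbb B}$, and $\operatorname{supp}\mathfrak a\cap\mathbb B$ is the zero set of $\mathfrak a$.
6. [M]. The left spectrum of a commuting tuple on a nonzero Hilbert space is compact and nonempty.

Also, a bounded sequence in $\mathcal M$ has a subsequence converging pointwise to a multiplier with the same bound.

## 3. Proof of Theorem A

The use of determinants to produce annihilating functions goes back to [SF], and appears for finite rank in [DEHS]. Exterior powers of characteristic functions were used in one variable in [BV]. The new ingredient is a lower bound for exterior powers that does not depend on their order (Lemma 2).

### Reductions

Realize $T$ on $Q=(\mathcal H\otimes\mathcal E)\ominus N$, where $N$ is $\mathcal M$-invariant. Let $P$ be the projection onto $Q$, put $P^\perp=I-P$, and choose $\Theta$ with $\Theta\Theta^*=P^\perp$. Identify $\mathcal E$ with the constant functions, and fix an orthonormal basis $(e_k)$. A multiplier $f$ lies in $\operatorname{Ann}T$ exactly when $fe_k\in N$ for all $k$.

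The identity $\sum_\alpha s_\alpha(z)\overline{s_\alpha(w)}=1-1/K(z,w)$ gives, for every vector-valued $y$,
$$\|y\|^2=\|y(0)\|^2+\sum_\alpha\|s_\alpha^*y\|^2. \tag{2}$$
Hence $\|\Delta_Tx\|=\|x(0)\|$ for $x\in Q$. Let $D$ be the positive operator on $\mathcal E$ with $\|De\|=\|Pe\|$. The map $e\mapsto Pe$ is the adjoint of $x\mapsto x(0)$, so
$$\sum_k\|De_k\|^2=\operatorname{tr}\Delta_T^2<\infty.$$
If $De_k=0$, then $\mathcal H\otimes e_k\subset N$. By deleting or adding such basis vectors, we may assume that the basis is $(e_k)_{k\ge1}$.

Fix $\lambda\notin\sigma_r(T)$. Put $\ell_i=z_i-\lambda_i$, let $L$ be the row $(\ell_1,\dots,\ell_d)$, and let $\mathfrak l=\sum_i\ell_i\mathcal M$. By (1), it suffices to find an element of $\operatorname{Ann}T$ in $1+\mathfrak l$.

Since the row $T-\lambda$ is onto, there is $c>0$ with
$$c^2\|x\|^2\le\sum_i\|\ell_i^*x\|^2\qquad(x\in Q). \tag{3}$$
The same inequality holds on $Q\otimes\mathcal G$ for any Hilbert space $\mathcal G$. Choose $m\ge1$ so large that
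$$t:=\sum_{k>m}\|De_k\|^2\quad\text{satisfies}\quad 8\sqrt t\le b_1c^2. \tag{4}$$

### An energy inequality

**Lemma 1.** *Let $y\in\mathcal H\otimes\mathcal E\otimes\mathcal G$, with all operators acting trivially on $\mathcal G$. Then*
$$b_1\sum_i\|Pz_i^*P^\perp y\|^2\le\|(\Theta^*y)(0)\|^2-\|y(0)\|^2+2\|Dy(0)\|\,\|Py\|.$$

*Proof.* Put $u=P^\perp y$, so that $\Theta^*y=\Theta^*u$. The operator $\Theta^*$ commutes with each $s_\alpha^*$, and $\|\Theta^*v\|=\|P^\perp v\|$ for all $v$. Applying (2) to $\Theta^*u$ and then to $u$ gives
$$\|(\Theta^*y)(0)\|^2=\|u\|^2-\sum_\alpha\|P^\perp s_\alpha^*u\|^2=\|u(0)\|^2+\sum_\alpha\|Ps_\alpha^*u\|^2 .$$
The terms with $|\alpha|=1$ in the last sum form the left side of the lemma. Since $u(0)=y(0)-(Py)(0)$,
$$\|u(0)\|^2\ge\|y(0)\|^2-2|\langle y(0),(Py)(0)\rangle| .$$
Finally, $\langle y(0),(Py)(0)\rangle=\langle P(y(0)),Py\rangle$ has modulus at most $\|Dy(0)\|\,\|Py\|$. ∎

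### A uniform bound for exterior powers

For a set $I$ of $n$ positive integers, let $e_I\in\mathcal E^{\otimes n}$ be the normalized antisymmetric tensor formed from the $e_k$, $k\in I$, in increasing order. Put $J=\{m+1,\dots,m+n\}$ and define the contractive row multiplier
$$R_n(z)=e_J^*\,\Theta(z)^{\otimes n}:\mathcal F^{\otimes n}\to\mathbb C .$$

**Lemma 2.** *There is $C$, independent of $n$, such that $R_nR_n^*+LL^*\ge C^{-2}I$ on $\mathcal H$.*

*Proof.* Let $X_j=\mathcal H\otimes\mathcal F^{\otimes j}\otimes\mathcal E^{\otimes(n-j)}$. Let $\Theta_j:X_j\to X_{j-1}$ and $P_j:X_{j-1}\to X_{j-1}$ be $\Theta$ and $P$ acting on $\mathcal H$ and the $j$-th coefficient factor. Let $D_j$ be $D$ acting on that factor. Define contractions $Y_j:\mathcal H\to X_j$ by
$$Y_0h=h\otimes e_J,\qquad Y_j=\Theta_j^*Y_{j-1}.$$
They intertwine the operators $\ell_i^*$, and $Y_n=R_n^*$. Since $\Theta_j\Theta_j^*=I-P_j$, telescoping gives
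$$\sum_{j=1}^n\|P_jY_{j-1}h\|^2=\|h\|^2-\|R_n^*h\|^2\qquad(h\in\mathcal H). \tag{5}$$

Fix $h$, and write $y_j=Y_jh$ and $x_j=P_jy_{j-1}$. The operator $D_j$ commutes with $\Theta_1^*,\dots,\Theta_{j-1}^*$. By antisymmetry, $\|D_je_J\|^2=\frac1n\sum_{k\in J}\|De_k\|^2$. Therefore
$$\|D_jy_{j-1}(0)\|\le\|D_jy_{j-1}\|\le\|h\|\sqrt{t/n}.$$
Apply Lemma 1 to $y_{j-1}$ in the $j$-th factor, and sum over $j$. The first two terms on its right side telescope, and $\sum_j\|x_j\|\le\sqrt n\,\|h\|$ by (5). We obtain
$$b_1\sum_{i,j}\|P_jz_i^*P_j^\perp y_{j-1}\|^2\le\|R_n^*h\|^2+2\sqrt t\,\|h\|^2. \tag{6}$$

The range of $P_j$ is invariant under $\ell_i^*$, so
$$\ell_i^*x_j=P_jY_{j-1}\ell_i^*h-P_jz_i^*P_j^\perp y_{j-1}.$$
Apply (3) to each $x_j$ and sum over $j$. Using (6), and using (5) for both $h$ and $\ell_i^*h$, we get
$$c^2\big(\|h\|^2-\|R_n^*h\|^2\big)\le2\|L^*h\|^2+\frac2{b_1}\big(\|R_n^*h\|^2+2\sqrt t\,\|h\|^2\big).$$
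By (4), this implies
$$\tfrac12c^2\|h\|^2\le2\|L^*h\|^2+(c^2+2/b_1)\|R_n^*h\|^2 .\qquad∎$$

By the Toeplitz corona theorem there are column multipliers $\xi_n,g_n$ of norm at most $C$ with $R_n\xi_n+Lg_n=1$. Put $f_n=R_n\xi_n$. Each $g_n$ has $d$ entries, so along a subsequence the $g_n$ converge pointwise to a column multiplier $g$. Along this subsequence,
$$f_n\to f:=1-Lg\in1+\mathfrak l\quad\text{pointwise}.$$

### Eliminating all but finitely many coordinates

**Lemma 3.** *For every column multiplier $v:\mathcal H\to\mathcal H\otimes\mathcal E$ there are $u_1,\dots,u_m\in\mathcal M$ with $fv-\sum_{k\le m}u_ke_k\in N$.*

*Proof.* Fix $n$, and let $\Pi$ denote the projection onto antisymmetric tensors. Then
$$w=\Pi\,\Theta^{\otimes n}\xi_n=\Theta^{\otimes n}\Pi\,\xi_n$$
is a column multiplier of norm at most $C$. As a function it belongs to $N\otimes\mathcal E^{\otimes(n-1)}$. Write $w=\sum_Iw_Ie_I$, and note that $w_J=f_n$.

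For $k\in J$ and $r\notin J$ put $J(k,r)=(J\setminus\{k\})\cup\{r\}$. Pair the last $n-1$ tensor factors of $w$ with $e_{J\setminus\{k\}}$ and multiply by $\pm\sqrt n$. This gives
$$\eta_k=f_ne_k+\sum_{r\notin J}\pm\, w_{J(k,r)}\,e_r\in N .$$
Write $v=\sum_k v_ke_k$. Then $N$ contains
$$p_n:=\sum_{k\in J}v_k\eta_k=f_n\sum_{k\in J}v_ke_k+\sum_{r\notin J}q_{r,n}e_r,\qquad q_{r,n}=\sum_{k\in J}\pm\, v_kw_{J(k,r)} .$$
The sets $J(k,r)$ are pairwise distinct. So the column–row property gives, for $h\in\mathcal H$,
$$\sum_{r\notin J}\|q_{r,n}h\|^2\le\|v\|^2\sum_{r\notin J}\sum_{k\in J}\|w_{J(k,r)}h\|^2\le\|v\|^2C^2\|h\|^2,$$
where $\|v\|$ is the multiplier norm.

Thus $(p_n)$ is bounded in $N$, and $(q_{r,n})_n$ is bounded in $\mathcal M$ for each $r\le m$. Along a further subsequence of the one chosen above, $p_n$ converges weakly to some $p\in N$. The first $m$ coordinates of $p$ are multipliers. Each $k>m$ eventually belongs to $J$, so the $k$-th coordinate of $p$ is $fv_k$. Hence $fv-p=\sum_{k\le m}u_ke_k$ with $u_k\in\mathcal M$. ∎

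### Conclusion

Since $T-\lambda$ maps onto $Q$, the multiplier $[\,\Theta\ \ L\otimes I_{\mathcal E}\,]$ maps onto $\mathcal H\otimes\mathcal E$. By the Toeplitz corona theorem it has a multiplier right inverse. So for every $j\geq1$ there are column multipliers $v^{ij}$ with
$$e_j\equiv\sum_i\ell_iv^{ij}\pmod N.$$
Multiplying by $f$ and applying Lemma 3, we find $a_{kj}\in\mathfrak l$ with
$$fe_j\equiv\sum_{k\le m}a_{kj}e_k\pmod N\qquad(j\ge1). \tag{7}$$

Let $A=fI_m-(a_{kj})_{k,j\le m}$. Its columns lie in $N$, and $\det A\in1+\mathfrak l$. By Cramer's rule, $(\det A)e_k\in N$ for $k\le m$. Now (7) shows that $f(\det A)e_j\in N$ for all $j$. Therefore $f\det A\in\operatorname{Ann}T\cap(1+\mathfrak l)$, which proves Theorem A. ∎

## 4. Proof of Theorem B

We run the argument of [CT, Theorem 4.2] with the left spectrum, which passes well to restrictions. Let $\mathfrak b,\mathfrak c$ be ideals with $\mathfrak c\not\subset\mathfrak a$ and $\mathfrak b\mathfrak c\subset\mathfrak a$. We claim that
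$$\sigma_l(T)\cap\operatorname{supp}\mathfrak a\cap\operatorname{supp}\mathfrak b\ne\emptyset. \tag{8}$$

Let $X$ be the closed span of the ranges of the operators $f(T)$, $f\in\mathfrak c$. It is nonzero, invariant, and annihilated by $\mathfrak b$. Choose $\mu\in\sigma_l(T|_X)$. Then $\mu\in\sigma_l(T)\subset\operatorname{supp}\mathfrak a$. If $\mu\notin\operatorname{supp}\mathfrak b$, there would be $g_i\in\mathcal M$ with $x=\sum_i g_i(T)(T_i-\mu_i)x$ for all $x\in X$. This contradicts the choice of $\mu$, and proves (8). Since $\sigma_l(T)$ is closed, it follows that $\operatorname{Loc}\mathfrak a\subset\sigma_l(T)$.

The set $\operatorname{supp}\mathfrak a$ consists of the points $\chi(z)=(\chi(z_1),\dots,\chi(z_d))$, where $\chi$ ranges over the characters of $\mathcal M/\mathfrak a$. Let $G$ be a nonempty relatively clopen subset of it. Shilov's idempotent theorem gives $p\in\mathcal M$ with $p^2-p\in\mathfrak a$, such that $\chi(p)=1$ exactly when $\chi(z)\in G$. Put
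$$\mathfrak b=\{f:fp\in\mathfrak a\},\qquad\mathfrak c=\{f:f(1-p)\in\mathfrak a\}.$$
These ideals are weak-$*$ closed, $\mathfrak b\mathfrak c\subset\mathfrak a$, and $p\in\mathfrak c\setminus\mathfrak a$. Since $\mathfrak b$ contains $\mathfrak a$ and $1-p$, we have $\operatorname{supp}\mathfrak b\subset G$. By (8), $G$ meets $\sigma_l(T)$.

A component of a compact Hausdorff space is the intersection of the clopen sets containing it. By compactness, every component of $\operatorname{supp}\mathfrak a$ therefore meets $\sigma_l(T)$. If the component is $\{\lambda\}$, then $G$ can be taken inside any $B(\lambda,r)$, so $\lambda\in\operatorname{Loc}\mathfrak a$. ∎

## 5. Proof of Theorem C

Assume (b). The points of the support that lie in $\mathbb B$ are isolated, so the components of $E$ are components of the support. Theorem B gives (a).

For the converse we build connected hypersurfaces close to the sphere. They carry the vanishing of a function from one place to another.

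**Lemma 4.** *Let $U\subset\mathbb S$ be connected and relatively open, let $\alpha,\beta\in U$, and let $\delta>0$. There are $r\in(1/2,1)$ and distinct points $\zeta_1,\dots,\zeta_\nu\in U$, no three on a complex affine line, such that*
$$|\zeta_1-\alpha|<\delta,\qquad|\zeta_\nu-\beta|<\delta,\qquad\nu(1-r)<\delta,$$
*and consecutive hyperplanes $H_j=\{z:\langle z,\zeta_j\rangle=r\}$ meet inside $\mathbb B$.*

*Proof.* Call an arc $t\mapsto(\cos t)\zeta+(\sin t)\eta$ *horizontal* if $\zeta,\eta\in\mathbb S$ and $\langle\zeta,\eta\rangle=0$. If two nearby points of $\mathbb S$ have real inner product, the shortest geodesic between them is horizontal.

Let $e=(1,0,\dots,0)$. For small $\theta>0$ consider the horizontal arc
$$\eta_t=\cos t\,(\cos\theta,\sin\theta,0,\dots,0)+i\sin t\,(-\sin\theta,\cos\theta,0,\dots,0),\qquad|t|\le\theta .$$
We have $\operatorname{Im}\langle\eta_{\pm\theta},e\rangle=\mp\sin^2\theta$. So for every $\zeta\in\mathbb S$ close enough to $e$, some $\langle\eta_t,\zeta\rangle$ is real. Then $e\to\eta_0\to\eta_t\to\zeta$ is a path of at most three short horizontal arcs. By unitary invariance and connectedness, $\alpha$ and $\beta$ are joined in $U$ by finitely many horizontal arcs.

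Fix such a path. For small $h>0$, subdivide it by $\nu=O(1/h)$ points $\zeta_j$ with $c_j=\langle\zeta_j,\zeta_{j+1}\rangle\in[\cos h,1)$. Put $r=\cos h$, so that $\nu(1-r)=O(h)$. The point $r(\zeta_j+\zeta_{j+1})/(1+c_j)$ lies in $H_j\cap H_{j+1}$, and its squared norm is $2r^2/(1+c_j)<1$. These intersections are transversal. Hence they persist under a small perturbation that puts the $\zeta_j$ in general position. ∎

**Lemma 5.** *Let $U,\alpha,\beta$ be as in Lemma 4 and let $0<\varepsilon<1$. There are a contractive multiplier $g$, a point $w\in\mathbb B\cap B(\beta,\varepsilon)$, and a nonempty finite set $\Lambda\subset\mathbb B\cap B(\alpha,\varepsilon)$ such that:*

1. *$g$ vanishes on $\Lambda$, and $|1-g(z)|\le\varepsilon$ for $z\in\mathbb B$ with $\operatorname{dist}(z,U)\ge\varepsilon$;*
2. *$|f(w)|\le\varepsilon\|f\|_\infty$ for every $f\in H^\infty(\mathbb B)$ vanishing on $\Lambda$;*
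3. *$\sum_{\lambda\in\Lambda}\varphi(1-|\lambda|^2)\le\varepsilon$.*

*Proof.* Apply Lemma 4 with $\delta=\varepsilon^3/16$, and put
$$\Psi(z)=\prod_{j=1}^\nu\frac{r-\langle z,\zeta_j\rangle}{1-r\langle z,\zeta_j\rangle}.$$
This function is holomorphic near $\overline{\mathbb B}$. By von Neumann's inequality it is a contractive multiplier. If $z\in\mathbb B$ and $\operatorname{dist}(z,U)\ge\varepsilon$, then $|1-r\langle z,\zeta_j\rangle|\ge r|z-\zeta_j|^2/2\ge\varepsilon^2/4$. Hence
$$|1-\Psi(z)|\le\sum_j\frac{2(1-r)}{|1-r\langle z,\zeta_j\rangle|}\le\varepsilon/2. \tag{9}$$

*Step 1: a connected hypersurface.* Let $Z$ be the set of points of $\mathbb B$ lying on exactly one or two of the $H_j$. By general position, triple intersections are empty or have codimension three. So each $H_j\cap Z$ is connected and dense in $H_j\cap\mathbb B$, and consecutive ones meet. Thus $Z$ is connected. It contains points $p,q$ with $|p-\alpha|<3\delta$ and $|q-\beta|<3\delta$.

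By Sard's theorem, choose nonzero regular values $t_k\to0$ of $\Psi$. Put $V_k=\{z\in\mathbb B:\Psi(z)=t_k\}$. Each point of $Z$ is the centre of a coordinate polydisc $O\subset\mathbb B$ in which $\Psi=u_1$ or $\Psi=u_1u_2$. In both cases $V_k\cap O$ is connected for large $k$, and every point of $Z\cap O$ is a limit of points of $V_k\cap O$ as $k\to\infty$.

Join $p$ to $q$ by a finite chain of such polydiscs whose consecutive overlaps meet $Z$. For large $k$, the set $V_k$ meets all these overlaps. So a single component $W$ of $V_k$ contains points $w',w$ with $|w'-\alpha|<3\delta$ and $|w-\beta|<3\delta$. The function
$$g=\frac{\Psi-t_k}{1-\overline{t_k}\Psi}$$
is a contractive multiplier vanishing on $W$. By (9), it satisfies the estimate in (1) if $k$ is large. Fix such a $k$.

*Step 2: a thin uniqueness set.* The connected manifold $W$ is closed in $\mathbb B$ and has dimension $d-1\ge1$. By the maximum principle, $\operatorname{Re}\langle z,\alpha\rangle$ attains its maximum over $\overline W$ at some $\omega\in\mathbb S$. Then $|\omega-\alpha|^2\le2|w'-\alpha|<\varepsilon^2$.

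The level set $\{\Psi=t_k\}$ is smooth at $\omega$. Parametrize it near $\omega$ by a Lipschitz holomorphic chart $\Phi$, defined near $0\in\mathbb C^{d-1}$, with $\Phi(0)=\omega$ and image in $B(\alpha,\varepsilon)$. The open set $\Phi^{-1}(W)$ has $0$ as a boundary point. Take a point of this set very close to $0$, and let $G$ be the largest open ball about it contained in $\Phi^{-1}(W)$. Then some $v_*\in\partial G$ has $\Phi(v_*)\in\overline W\setminus W\subset\mathbb S$.

Let $(v_i)_{i\geq1}$ be dense in $G$. The complex line through $v_i$ and $v_*$ meets $G$ in a disc. Parametrize this disc by an affine map $\gamma_i$ on the unit disc $\mathbb D$, with $\gamma_i(1)=v_*$. For some constant $C_0$,
$$1-|\Phi(\gamma_i(x))|^2\le C_0(1-x)\qquad(0<x<1).$$
Since $\varphi(t)=o(t)$, there are countable sets $A_i\subset(0,1)$ with
$$\sum_{x\in A_i}(1-x)=\infty,\qquad\sum_{x\in A_i}\varphi(C_0(1-x))\le2^{-i}\varepsilon .$$
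Indeed, take $\lceil1/\rho_j\rceil$ points with $\rho_j/2<1-x<\rho_j$, where $\rho_j\to0$ fast enough.

Put $\Sigma=\bigcup_i\Phi(\gamma_i(A_i))\subset W$. Suppose $f\in H^\infty(\mathbb B)$ vanishes on $\Sigma$. Each $A_i$ violates the Blaschke condition, so $f\circ\Phi\circ\gamma_i=0$. Hence $f$ vanishes on $\Phi(G)$, and therefore on $W$. In particular, $f(w)=0$.

By Montel's theorem, some nonempty finite set $\Lambda\subset\Sigma$ satisfies (2). Otherwise a limit of functions bounded by $1$ would vanish on $\Sigma$ but not at $w$. Properties (1) and (3) hold by construction. ∎

*Proof that (a) implies (b).* By (a), we can choose $\alpha_n\in F$ and $\beta_n\in E$ lying in a common component of $E$, so that every point of $F$ is a cluster point of $(\alpha_n)$ and every point of $E$ is a cluster point of $(\beta_n)$. Let $U_n$ be the component of $\{\zeta\in\mathbb S:\operatorname{dist}(\zeta,E)<2^{-n}\}$ containing $\alpha_n$ and $\beta_n$. Lemma 5 with $\varepsilon=2^{-n}$ gives $g_n,w_n,\Lambda_n$.

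Put $\Lambda=\bigcup_n\Lambda_n$, and let $T$ be multiplication by the coordinates on $\ell^2(\Lambda)$. The set of accumulation points of $\Lambda$ is $F$, so $\sigma(T)=\Lambda\cup F$. The tuple $T$ is normal. It is pure, being a direct sum of compressions to the lines $\mathbb CK(\cdot,\lambda)$. We have $\operatorname{tr}\varphi(\Delta_T^2)\le1$, and
$$\mathfrak a:=\operatorname{Ann}T=\{f\in\mathcal M:f|_\Lambda=0\}.$$
It remains to show that $\operatorname{supp}\mathfrak a=\Lambda\cup E$.

Clearly $\Lambda\subset\operatorname{supp}\mathfrak a$. Let $\zeta\in E$. A subsequence of $(w_n)$ tends to $\zeta$, and $f(w_n)\to0$ for all $f\in\mathfrak a$. Multipliers are bounded, so no identity $1=f+\sum_i(z_i-\zeta_i)h_i$ with $f\in\mathfrak a$ and $h_i\in\mathcal M$ is possible. Thus $\zeta\in\operatorname{supp}\mathfrak a$.

Now let $\lambda\in\overline{\mathbb B}\setminus(\Lambda\cup E)$. There are a neighbourhood $O$ of $\lambda$ and $n_0\ge2$ such that $|1-g_n|\le2^{-n}$ on $O\cap\mathbb B$ for all $n\ge n_0$. Let $f$ be a pointwise subsequential limit of the products $g_{n_0}\cdots g_n$. It is a multiplier, it vanishes on $\Lambda_n$ for $n\ge n_0$, and $|f|\ge1/2$ on $O\cap\mathbb B$.

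Choose a polynomial $p$ vanishing on the finitely many remaining points of $\Lambda$, with $p(\lambda)\ne0$. Then $pf\in\mathfrak a$, and $|pf|+\sum_i|z_i-\lambda_i|$ is bounded below on $\mathbb B$. By the corona theorem, $\lambda\notin\operatorname{supp}\mathfrak a$. ∎

## 6. Proof of Theorem D

Put $\tau(z)=2z_1z_2$, which maps $\mathbb B$ into $\mathbb D$. The idea of combining $\tau$ with the Cantor measure comes from Hartz [H1]. The transfer of multipliers in the next lemma is known (see [AHMR]); we include a proof.

**Lemma 6.** *For holomorphic $f$ on $\mathbb D$,*
$$\|f\circ\tau\|_{\operatorname{Mult}(H^2_d)}^2\lesssim\|f\|_\infty^2+\int_{\mathbb D}|f'|^2\,dA .$$

*Proof.* Let $\mathcal D$ be the space on $\mathbb D$ with kernel $(1-x\bar y)^{-1/2}$. For $h\in\mathcal D$,
$$\|h\|^2\asymp|h(0)|^2+\int_{\mathbb D}|h'|^2(1-|x|^2)^{1/2}\,dA,\qquad|h(x)|^2(1-|x|^2)^{1/2}\le\|h\|^2 .$$
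The product rule now gives the stated bound for the multiplier norm of $f$ on $\mathcal D$.

The space $H^2_2$ is the orthogonal sum of the closed spans of $\{z_1^k\tau^n\}_{n\ge0}$ for $k\ge0$ and of $\{z_2^k\tau^n\}_{n\ge0}$ for $k\ge1$. We have $\|z_i^k\tau^n\|^{-2}=4^{-n}\binom{2n+k}{n}$ for $i=1,2$. So on each summand $f\circ\tau$ acts as multiplication by $f$ on the space with kernel
$$\sum_{n\ge0}\binom{2n+k}{n}\Big(\frac{x\bar y}4\Big)^n=(1-x\bar y)^{-1/2}\,\mathrm{Cat}(x\bar y/4)^k .$$
Here $\mathrm{Cat}$ is the generating function of the Catalan numbers, which has positive coefficients. By the Schur product theorem, a contractive multiplier of $\mathcal D$ is contractive on each summand.

Likewise, the kernel of $H^2_d$ is that of $H^2_2$ times a positive kernel. So multipliers of $H^2_2$ act on $H^2_d$ with no larger norm. ∎

**A function comparable to the distance from a Cantor set.** Transport the middle-thirds Cantor measure to the circle by $t\mapsto e^{it}$. Call the result $\mu$, and let $X$ be its support. With $s=\log2/\log3\in(1/2,3/4)$, we have $\mu(B(\zeta,\rho))\asymp\rho^s$ for $\zeta\in X$ and $0<\rho\le2$.

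Put $\delta(x)=\operatorname{dist}(x,X)$. For each fixed $q>s$,
$$\int|\zeta-x|^{-q}\,d\mu(\zeta)\asymp\delta(x)^{s-q}\qquad(x\in\mathbb D).$$
The upper bound follows by summing over dyadic annuli. The lower bound comes from the ball of radius $\delta(x)$ about a nearest point of $X$. Define
$$u(x)=\int(1-\bar\zeta x)^{-3/4}\,d\mu(\zeta).$$
The argument of the integrand lies in $[-3\pi/8,3\pi/8]$. Hence $\operatorname{Re}u\asymp|u|\asymp\delta^{s-3/4}$, and also $|u'|\lesssim\delta^{s-7/4}$. So $g=u^{-1/(3/4-s)}$ is holomorphic on $\mathbb D$ and satisfies
$$|g|\asymp\delta,\qquad|g'|\lesssim1. \tag{10}$$
It extends continuously to $\overline{\mathbb D}$ and vanishes on $X$. By Lemma 6, $g\circ\tau$ is a multiplier. Let $N$ be the closure of $(g\circ\tau)H^2_d$.

**The subspace $N$ is proper.** Put $\mu_n=\int\zeta^n\,d\mu$ and $\kappa=\sum_{n\geq0}\overline{\mu_n}\,\tau^n/\|\tau^n\|^2$. Since $s>1/2$,
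$$\|\kappa\|^2=\lim_{r\uparrow1}\iint(1-r\zeta\bar\eta)^{-1/2}\,d\mu(\zeta)\,d\mu(\eta)\lesssim\iint|\zeta-\eta|^{-1/2}\,d\mu(\zeta)\,d\mu(\eta)<\infty .$$
Also $\kappa(0)=1$. Abel summation gives
$$\langle\tau^n(g\circ\tau),\kappa\rangle=\int\zeta^ng(\zeta)\,d\mu(\zeta)=0 .$$
If a monomial $z^\alpha$ is not a scalar multiple of a power of $\tau$, then $z^\alpha(g\circ\tau)$ is orthogonal to every $\tau^n$. Hence $\kappa\perp N$, and $N\ne H^2_d$.

**The inner multiplier is bounded below.** For $a\in\mathbb D$ put $\rho=1-|a|^2$ and
$$f_a(x)=\frac{g(x)}{g(a)}\Big(\frac{\rho}{1-\bar ax}\Big)^2 .$$
Then $f_a(a)=1$. By (10), $|g(a)|\gtrsim\rho$ and $|g(x)-g(a)|\lesssim|x-a|\le|1-\bar ax|$. Since $|1-\bar ax|\ge\rho/2$, we get
$$\Big|\frac{g(x)}{g(a)}\Big|\lesssim\frac{|1-\bar ax|}{\rho},\qquad\Big|\frac{g'(x)}{g(a)}\Big|\lesssim\frac1\rho .$$
It follows that $|f_a|\lesssim1$ and $|f_a'(x)|\lesssim\rho\,|1-\bar ax|^{-2}$, uniformly in $a$. Moreover, $\int_{\mathbb D}\rho^2|1-\bar ax|^{-4}\,dA=\pi$. By Lemma 6, the multiplier norms of the functions $f_a\circ\tau$ are bounded by a constant $C_1$ independent of $a$.

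Fix $w\in\mathbb B$, and put $a=\tau(w)$ and $k_w=K(\cdot,w)$. The function $h=(f_a\circ\tau)k_w$ lies in $N$, because $(1-\bar a\tau)^{-2}$ is a multiplier by Lemma 6. It satisfies $\|h\|\le C_1\|k_w\|$ and $\langle h,k_w\rangle=\|k_w\|^2$. Since $\Theta\Theta^*=P_N$,
$$\|\Theta(w)\|=\frac{\|P_Nk_w\|}{\|k_w\|}\ge\frac{|\langle h,k_w\rangle|}{\|h\|\,\|k_w\|}\ge\frac1{C_1}.$$

Finally, the quotient $H^2_d/N$ is nonzero, so its Taylor spectrum is nonempty. It is annihilated by $g\circ\tau$, which has no zeros in $\mathbb B$. By (1) and fact 5, the spectrum lies in $\mathbb S$. An identity $\Theta\Xi=1$ would give $1\in N$, contradicting $\langle1,\kappa\rangle=1$. ∎
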